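\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lm}{Lemma}
\newtheorem*{mtm}{Main Theorem}
\newtheorem*{cl*}{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}

\newcommand{\Ker}{\mathop{\mathrm{Ker}}\nolimits}
\newcommand{\StSp}{\mathop{\mathrm{StSp}}\nolimits}
\newcommand{\Sp}{\mathop{\mathrm{Sp}}\nolimits}
\newcommand{\Ep}{\mathop{\mathrm{Ep}}\nolimits}
\newcommand{\KSp}{\mathop{\mathrm{K_2Sp}}\nolimits}
\newcommand{\eps}[1]{\varepsilon_{#1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\inv}{^{-1}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{{\rm\theenumi)}}

\title{Centrality of symplectic $\mathrm K_2$\\ via the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lavrenov's theorem that $\StSp(2l,R)$ is a central
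extension of $\Ep(2l,R)$ for every commutative ring $R$ and every $l\geq3$.
Modulo the centre, a matrix has at most one lift to a big cell of the Steinberg
group. We lift each long-root transvection to an element lying in translates of
two different big cells. Uniqueness makes these lifts equivariant under two Levi
subgroups, which together generate the group. The proof starts from the
Steinberg relations and needs no localisation, stability theorem or second
presentation.
\end{abstract}

\section*{Introduction}

The purpose of this paper is to prove, in a few pages and from the definitions,
that the unstable symplectic $\mathrm K_2$ is central.

The linear case is due to van der Kallen~\cite{vdK} for commutative rings and to
Tulenbaev~\cite{Tul} for rings finite over their centre. The symplectic case was
settled by Lavrenov~\cite{Lav}. Following van der Kallen, he lifts transvections
to the Steinberg group by explicit formulae, and checks by a long series of
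commutator calculations that the lifts are well defined and behave correctly
under conjugation. His later local-global principle~\cite{LavLG} builds on this
work. A different proof is contained in Voronetsky's theorem on odd unitary
groups~\cite{Vor}. It uses localisation, Steinberg pro-groups and the
elimination of a root from their presentation. See~\cite{LS,LSV,VorIso} for
other types of groups. In rank two the statement is false~\cite{Wendt}.

We keep the overall plan of~\cite{vdK,Lav}: find lifts of transvections that are
permuted by conjugation. From~\cite{Lav} we also take the use of long-root
transvections, which is attributed there to~\cite{SV}, and the splitting of a
vector along the coordinate hyperbolic planes. The difference is that we
characterise a lift, modulo the centre, by the cell in which it lies. Then no
identities between lifts have to be computed, and all that is needed is one
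membership statement, Lemma~\ref{product}. To our knowledge this argument is new.
The sources of the auxiliary lemmas are indicated where they occur.

\begin{mtm}
For every commutative ring $R$ and every $l\geq3$, the kernel $\KSp(2l,R)$ of the
projection $\phi\colon\StSp(2l,R)\to\Ep(2l,R)$ is contained in the centre of
$\StSp(2l,R)$.
\end{mtm}

This is the Main Theorem of~\cite{Lav}, with the same hypotheses. The second
result of that paper, a new presentation of $\StSp(2l,R)$, is neither used nor
reproved here.

\section{Notations}

Fix a commutative unital ring $R$ and $l\geq3$. Indices run over
$\{\pm1,\ldots,\pm l\}$, and $\eps i$ is the sign of $i$. We call $i$ and $j$
\emph{independent} if $j\neq\pm i$. The assumption $l\geq3$ means that for any two
indices there is a third one independent of both.

The module $V=R^{2l}$ has basis $e_i$ and symplectic form
$\lan e_i,e_j\ran=\eps i\delta_{i,-j}$. The coordinates of $v\in V$ are denoted
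by $v_i$, and $H_i=e_iR+e_{-i}R$ is the $i$-th hyperbolic plane. In a group we
write ${}^gh=ghg\inv$ and $[g,h]=ghg\inv h\inv$.

\begin{df}
For orthogonal $u,v\in V$ and $a\in R$, the \emph{ESD-transformation}
$T(u,v,a)\in\Sp(V)$ is the map
\[
x\mapsto x+u\bigl(\lan v,x\ran+a\lan u,x\ran\bigr)+v\lan u,x\ran .
\]
\end{df}

Directly from the definition, for $v,w$ orthogonal to $u$ and $f\in\Sp(V)$,
\begin{align}
T(u,v,a)\,T(u,w,b)&=T(u,\,v+w,\,a+b+\lan v,w\ran),\label{add}\\
T(u,va,0)&=T(v,ua,0),\label{sym}\\
f\,T(u,v,a)f\inv&=T(fu,fv,a).\label{conj}
\end{align}
If $T$ and $T'$ are built from pairwise orthogonal vectors, then $(T-1)(T'-1)=0$,
so that $TT'-1=(T-1)+(T'-1)$. Expanding the map $x\mapsto ua\lan u,x\ran$ by
bilinearity, we therefore get, for pairwise orthogonal $p,q,w$,
\begin{gather}
T(p+w,0,a)=T(p,0,a)\,T(w,pa,a),\label{two}\\
\begin{split}
&T(p+q+w,0,a)\\
&\qquad=T(p,0,a)\,T(w,pa,0)\,T(p,qa,0)\,T(w,qa,a)\,T(q,0,a).
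\end{split}\label{three}
\end{gather}

\begin{df}
The \emph{symplectic Steinberg group} $G=\StSp(2l,R)$ has generators $X_{ij}(a)$,
where $i\neq j$ and $a\in R$, and relations
\begin{align}
&X_{ij}(a)=X_{-j,-i}(-a\eps i\eps j),\tag{R0}\\
&X_{ij}(a)X_{ij}(b)=X_{ij}(a+b),\tag{R1}\\
&[X_{ij}(a),X_{hk}(b)]=1\quad\text{if }h\notin\{j,-i\},\ k\notin\{i,-j\},\tag{R2}\\
&[X_{ij}(a),X_{jk}(b)]=X_{ik}(ab),\tag{R3}\\
&[X_{i,-i}(a),X_{-i,j}(b)]=X_{ij}(ab\eps i)X_{-j,j}(-ab^2),\tag{R4}\\
&[X_{ij}(a),X_{j,-i}(b)]=X_{i,-i}(2ab\eps i).\tag{R5}
\end{align}
In R3--R5 the indices $i,j,k$ are pairwise independent. The projection $\phi$ is
given by
\[
X_{ij}(a)\mapsto T(e_i,\,e_{-j}a\eps{-j},\,0)\quad(j\neq\pm i),\qquad
X_{i,-i}(a)\mapsto T(e_i,0,a).
\]
Its image is $\Ep(2l,R)$ and its kernel is $\KSp(2l,R)$.
\end{df}

These are the conventions of~\cite{Lav}. We let $G$ act on $V$ through $\phi$, and
say that $g$ \emph{lifts} $\phi(g)$. The word ``fixes'' always means ``fixes
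pointwise''. We write $g\equiv h$ if $g$ and $h$ are equal modulo the centre
of~$G$.

The proof is organised as follows. In \S2 we collect basic facts on a Levi
subgroup $L_i$ and the unipotent radicals $U_{\pm i}$. In \S3 we show that lifts
to the big cell $U_iL_iU_{-i}$ are unique modulo the centre, and that certain
products lie in this cell. In \S4 we lift the factors of~\eqref{three} and obtain
an equivariant family of lifts of the $T(u,0,a)$. The Main Theorem is deduced
in~\S5.

\section{Unipotent radicals and Levi subgroups}

\begin{df}
The \emph{unipotent radical} $U_i$ is the subgroup of $G$ generated by all
$X_{ir}(a)$. The \emph{Levi subgroup} $L_i=L_{-i}$ is generated by the $X_{rs}(a)$
with $r,s\neq\pm i$.
\end{df}

By R0, $X_{ri}(a)\in U_{-i}$. The group $U_i$ fixes $e_i$, while $L_i$ fixes $H_i$
and preserves $H_i^\perp$. The next two lemmas are standard.

\begin{lm}\label{generation}
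Let $j$ and $k$ be independent.
\begin{enumerate}
\item $G$ is perfect, and it is the normal closure of the elements $X_{i,-i}(a)$,
taken over all $i$ and $a$.
\item $G=\lan U_k,\,U_{-k}\ran$ and $L_j=\lan L_j\cap U_k,\ L_j\cap U_{-k}\ran$.
\item $G=\lan L_j,\,L_k\ran$.
\end{enumerate}
\end{lm}

\begin{proof}
For pairwise independent $r,s,t$, relations R3 and R4 give
\[
X_{rs}(a)=[X_{rt}(a),X_{ts}(1)],\qquad
X_{tr}(a\eps t)X_{-r,r}(-a)=[X_{t,-t}(a),X_{-t,r}(1)].
\]
These two formulae imply a). With $t=k$ they express each generator of $L_k$
through elements of $U_{\pm k}$, without introducing the indices $\pm j$; this
gives b). The only generators that may lie outside $L_j\cup L_k$ are the
$X_{rs}(a)$ with $\{|r|,|s|\}=\{|j|,|k|\}$, and the first formula puts them in
$\lan L_j,L_k\ran$.
\end{proof}

\begin{lm}\label{radical}
Let $i$ and $j$ be independent.
\begin{enumerate}
\item $L_i$ normalises $U_i$.
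\item $\phi(U_i)=\{T(e_i,v,a)\mid v\in H_i^\perp,\ a\in R\}$, and
$z\mapsto ze_{-i}$ is a bijection from $U_i$ onto $\{x\in V\mid x_{-i}=1\}$.
In particular, $\phi$ is injective on~$U_i$.
\item If $z\in U_i$ and $ze_{-i}\in H_j^\perp$, then $z$ is a product of elements
$X_{ir}(a)$ with $r\neq\pm j$. In particular, $z\in L_j$.
\end{enumerate}
\end{lm}

\begin{proof}
By R2, a generator $X_{rs}(b)$ of $L_i$ commutes with $X_{it}(a)$ unless
$t\in\{r,-s\}$. By R0 we may then assume $t=r$. The commutator lies in $U_i$, by
R3 if $s\neq-r$, and by R0 and R4 if $s=-r$. This proves a).

By R0, R2 and R5, the elements $X_{i,-i}(c)$ form a central subgroup of $U_i$ with
abelian quotient. So, for a fixed order of factors, each $z\in U_i$ can be written
as
\begin{equation}\label{normal}
z=X_{i,-i}(c)\prod_{r\neq\pm i}X_{ir}(a_r).
\end{equation}
By~\eqref{add}, $\phi(z)=T(e_i,v,c+c')$, where $v=\sum_r e_{-r}a_r\eps{-r}$ and
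$c'$ depends only on the $a_r$. Hence
\[
ze_{-i}=e_{-i}+\bigl(v+e_i(c+c')\bigr)\eps i,\qquad
ze_r=e_r+e_ia_r\quad(r\neq\pm i).
\]
Statements b) and c) can be read off from this.
\end{proof}

Thus $P_i=U_iL_i$ is a subgroup, and it fixes $e_i$. We record two consequences of
Lemma~\ref{radical}.

\begin{cl*}
Let $i$ and $j$ be independent.
\begin{enumerate}
\item[\rm(A)] If $g\in L_i$ and $z\in U_{\pm i}$ have commuting images under
$\phi$, then $g$ and $z$ commute.
\item[\rm(B)] If $g\in L_j$ and $(ge_{-i})_{-i}=1$, then $z\inv g$ fixes $e_{-i}$
for some $z\in U_i\cap L_j$.
\end{enumerate}
\end{cl*}

\begin{proof}
In (A) we have $[g,z]\in U_{\pm i}\cap\Ker\phi=1$. In (B) take the $z\in U_i$ with
$ze_{-i}=ge_{-i}$, and note that this vector lies in $H_j^\perp$.
\end{proof}

The next lemma lets us recognise elements of $P_i$ by their action on $V$.
Conjugation by a Weyl element is used for a similar purpose in~\cite[\S3]{Lav}.

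\begin{lm}\label{stabiliser}
Let $i$ and $j$ be independent, and let $g\in U_j\cup L_j$. If $g$ fixes $e_i$,
then $g\in P_i$. If $g$ fixes $H_i$, then $g\in L_i$.
\end{lm}

\begin{proof}
The second claim follows from the first, since no nontrivial element of $U_i$
fixes $e_{-i}$. So assume that $ge_i=e_i$.

Let $g\in U_j$, and write it in the form~\eqref{normal} with $j$ in place of $i$.
From $ge_i=e_i+e_ja_i$ we get $a_i=0$. The factor $X_{j,-i}(a_{-i})$ lies in $U_i$
and the remaining factors lie in $L_i$. Hence $g\in P_i$.

Let $g\in L_j$. As $g$ preserves the form and fixes $e_i$, we have
$(ge_{-i})_{-i}=1$. By (B) we may assume that $g$ also fixes $e_{-i}$, and thus
fixes $H_i+H_j$. By~\eqref{conj} and (A), $g$ then commutes with
$X_{ij}(1)\in U_{-j}$ and $X_{ji}(-1)\in U_j$, hence with
\[
\sigma=X_{ij}(1)X_{ji}(-1)X_{ij}(1).
\]
Note that $\sigma e_j=e_i$. Take $k$ independent of $i$ and $j$, so that
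$\sigma\in L_k$. For $z\in L_j\cap U_{\pm k}$, the conjugate ${}^\sigma z$ lies in
$U_{\pm k}$ and fixes $e_i$. By the first case it lies in $P_i$. Such elements $z$
generate $L_j$, and therefore $g={}^\sigma g\in P_i$.
\end{proof}

\section{The big cell}

\begin{df}
The \emph{big cell} is the subset $\Omega_i=U_iL_iU_{-i}$ of $G$.
\end{df}

By Lemma~\ref{radical}\,a),
\[
\Omega_i=U_iP_{-i},\qquad P_i\,\Omega_i\,P_{-i}=\Omega_i,\qquad
\Omega_i\inv=\Omega_{-i}.
\]
In particular, $\Omega_i$ is stable under left and right multiplication by $L_i$.

The following lemma combines the classical uniqueness of the Gauss decomposition
with Steinberg's argument for the centrality of stable $\mathrm K_2$,
see~\cite[Theorem~5.1]{Mil}.

\begin{lm}\label{unique}
If $g,g'\in\Omega_i$ and $\phi(g)=\phi(g')$, then $g\equiv g'$.
\end{lm}

\begin{proof}
Write $g=zhy$ with $z\in U_i$, $h\in L_i$, $y\in U_{-i}$. Then $ze_{-i}=ge_{-i}$
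and $y\inv e_i=g\inv e_i$, so $\phi(g)$ determines $z$ and $y$. Hence $g'=zh'y$
with $h\inv h'\in L_i\cap\Ker\phi$. By (A), $h\inv h'$ commutes with $U_i$ and
$U_{-i}$, and these generate $G$.
\end{proof}

\begin{df}
An element $g\in G$ has \emph{trivial $i$-corner} if $gx-x\in H_i^\perp$ for all
$x\in H_i$.
\end{df}

Equivalently, $\lan gx,x'\ran=\lan x,x'\ran$ for all $x,x'\in H_i$. This form of
the condition shows that it passes from $g$ to $g\inv$. We come to the key step.

\begin{lm}\label{product}
Let $i,j,k$ be pairwise independent. Suppose that $g\in L_j$ and $h\in L_k$ have
trivial $i$-corner, and that $h$ fixes $(H_i+H_j)^\perp$. Then $hg\in\Omega_i$.
\end{lm}

\begin{proof}
By (B) and Lemma~\ref{stabiliser}, $g\in zP_{-i}$ for some $z\in U_i\cap L_j$. For
the same reason $h\in U_iP_{-i}=\Omega_i$. Thus
\[
hg\in{}^hz\cdot h\,P_{-i}\subseteq{}^hz\cdot\Omega_i,
\]
and it suffices to show that ${}^hz\in P_i$. By Lemma~\ref{radical}\,c) we may
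assume that $z=X_{ir}(b)$ with $r\neq\pm j$.

Since $h$ preserves $H_i+H_j$ and has trivial $i$-corner, $h\inv e_i\in e_i+H_j$.
This vector is fixed by $z$, so ${}^hz$ fixes $e_i$. If $r=-i$, then $z\in L_k$, and
so ${}^hz\in L_k$. Otherwise $h$ fixes $H_r$, so $h\in L_r$ (by hypothesis if
$r=\pm k$, and by Lemma~\ref{stabiliser} if not). As $z\in U_{-r}$, we then have
${}^hz\in U_{-r}$. In both cases Lemma~\ref{stabiliser} gives ${}^hz\in P_i$.
\end{proof}

\section{Lifts of long-root transvections}

We first show that the factors of~\eqref{three} can be lifted to Levi subgroups.
This is a statement about matrices and goes back to Kopeiko~\cite{Kop}. We include
a proof.

\begin{lm}\label{elementary}
If $u,v\in H_j^\perp$ are orthogonal, then $T(u,v,a)\in\phi(L_j)$.
\end{lm}

\begin{proof}
By~\eqref{add} and~\eqref{two},
\[
T(u,v,a)=T(v,0,-1)\,T(v+u,0,1)\,T(u,0,a-1),
\]
so we may assume $v=0$. Let $k$ be independent of $j$, and let
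$w\in(H_j+H_k)^\perp$. By Lemma~\ref{radical}, all $T(e_{\pm k},w,b)$ lie in
$\phi(L_j)$, and $w+e_k=ze_k$ for some $z\in U_{-k}\cap L_j$. Hence
\[
T(w,0,a)\,T(e_k,wa,a)=T(w+e_k,0,a)=\phi\bigl({}^zX_{k,-k}(a)\bigr)\in\phi(L_j),
\]
and $T(w,0,a)\in\phi(L_j)$. This settles the case where $u$ is orthogonal to a
second coordinate plane.

In general, write $u=p+w$ with $p=e_k\alpha+e_{-k}\beta$ and $w$ as above. Since
$l\geq3$, the case just settled applies to $p$ as well as to $w$.
By~\eqref{two}, \eqref{add} and~\eqref{sym},
\[
T(u,0,a)=T(p,0,a)\,T(e_k,w\alpha a,0)\,T(e_{-k},w\beta a,0)\,
T(w,0,a-\alpha\beta a^2\eps k),
\]
and all four factors lie in $\phi(L_j)$.
\end{proof}

For the rest of this section fix $a\in R$ and pairwise independent $i,j,k$. Every
$u\in V$ has a unique decomposition
\[
u=p+q+w,\qquad p\in H_i,\quad q\in H_j,\quad w\in(H_i+H_j)^\perp .
\]
By Lemma~\ref{elementary} we can choose, for all $p\in H_i$ and $q\in H_j$, lifts
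\[
S_i(p)\in L_j\ \text{ of }\ T(p,0,a),\qquad S_j(q)\in L_i\ \text{ of }\ T(q,0,a).
\]
We take $S_i(e_i)=X_{i,-i}(a)$. The other choices are arbitrary.

\begin{lm}\label{existence}
For every $u=p+q+w$, the transvection $T(u,0,a)$ has a lift
\[
X(u)\in S_i(p)\,\Omega_{-i}\ \cap\ \Omega_j\,S_j(q).
\]
\end{lm}

\begin{proof}
Using Lemma~\ref{elementary}, choose lifts
\[
A\in L_j\text{ of }T(w,pa,0),\quad
B\in L_k\text{ of }T(p,qa,0),\quad
C\in L_i\text{ of }T(w,qa,a).
\]
By~\eqref{three}, the element
\[
X(u)=S_i(p)\,A\,B\,C\,S_j(q)
\]
lifts $T(u,0,a)$. The definition of ESD-transformations shows that $A$ and $B$ have
trivial $i$-corner, that $B$ and $C$ have trivial $j$-corner, and that $B$ fixes
$(H_i+H_j)^\perp$.

Lemma~\ref{product} gives $B\inv A\inv\in\Omega_i$, that is, $AB\in\Omega_{-i}$.
Since $C\,S_j(q)\in L_i$, we get $X(u)\in S_i(p)\,\Omega_{-i}$.

The same lemma, with $i$ and $j$ interchanged, gives $BC\in\Omega_j$. Since
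$S_i(p)A\in L_j$, we get $X(u)\in\Omega_j\,S_j(q)$.
\end{proof}

Fix such a lift $X(u)$ for every $u$.

\begin{lm}\label{equivariance}
We have $X(e_i)\equiv X_{i,-i}(a)$, and ${}^gX(u)\equiv X(gu)$ for all $g\in G$
and $u\in V$.
\end{lm}

\begin{proof}
Both $X(e_i)$ and $X_{i,-i}(a)=S_i(e_i)$ are lifts of $T(e_i,0,a)$ lying in
$S_i(e_i)\,\Omega_{-i}$. The first claim follows from Lemma~\ref{unique}.

For the second, it suffices by Lemma~\ref{generation}\,c) to consider $g\in L_i$
and $g\in L_j$. The group $L_i$ fixes $p$, so $\phi(L_i)$ commutes with $T(p,0,a)$.
By (A), the element $S_i(p)\in L_j$ commutes with $L_i\cap U_{\pm j}$, and hence
with all of $L_i$ by Lemma~\ref{generation}\,b).

Now let $g\in L_i$. Conjugation by $g$ preserves $S_i(p)\,\Omega_{-i}$, and the
$H_i$-component of $gu$ is again $p$. So ${}^gX(u)$ and $X(gu)$ both lie in
$S_i(p)\,\Omega_{-i}$. By~\eqref{conj} both lift $T(gu,0,a)$, and
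Lemma~\ref{unique} gives ${}^gX(u)\equiv X(gu)$.

Symmetrically, $S_j(q)$ commutes with $L_j$. For $g\in L_j$ the elements ${}^gX(u)$
and $X(gu)$ both lie in $\Omega_j\,S_j(q)$, and Lemma~\ref{unique} applies again.
\end{proof}

\section{Proof of the Main Theorem}

Let $K=\Ker\phi$ and let $Z$ be the centre of $G$. For $g\in K$,
Lemma~\ref{equivariance} gives
\[
{}^gX_{i,-i}(a)\equiv{}^gX(e_i)\equiv X(ge_i)=X(e_i)\equiv X_{i,-i}(a).
\]
Here $i$ and $a$ are arbitrary. Thus the centraliser of $KZ/Z$ in $G/Z$ contains the
classes of all $X_{i,-i}(a)$. This centraliser is a normal subgroup, so it equals
$G/Z$ by Lemma~\ref{generation}\,a). In other words, $[K,G]\leq Z$.

We finish with the argument of Gr\"un's lemma. For $g\in K$, the identity
$[g,hh']=[g,h]\cdot{}^h[g,h']$ shows that $h\mapsto[g,h]$ is a homomorphism from $G$
to the abelian group $Z$. Since $G$ is perfect, this homomorphism is trivial. Hence
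$g\in Z$.\qed

\end{document}
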